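# A short proof of the coloring theorem for square-free Berge graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *hole* is an induced cycle of length at least 4, and a *square* is a hole of length 4. A graph is *Berge* if neither it nor its complement has an odd hole. It is *perfect* if $\chi=\omega$ holds for all its induced subgraphs. Chudnovsky, Lo, Maffray, Trotignon and Vušković [5] gave a combinatorial algorithm that colors every square-free Berge graph with $\omega$ colors in time $O(n^9)$. We give a short proof of this theorem, with a better bound.

**Theorem 1.** *There is an algorithm which, given a square-free Berge graph $G$ on $n$ vertices, colors $G$ with $\omega=\omega(G)$ colors in time $O(n^5\omega^2)$, hence in time $O(n^7)$.*

Any such theorem contains the following result of Conforti, Cornuéjols and Vušković [8]. We therefore prove it rather than cite it.

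**Theorem 2.** *Every graph with no square and no odd hole is perfect.*

**Previous proofs.** The 33-page proof in [5] establishes separate decomposition theorems for even prisms, odd prisms and line graphs, and then merges colorings across cutsets. It also uses several sections of the proof of the Strong Perfect Graph Theorem [6], and the Maffray–Trotignon algorithm [12] for the prism-free case.

One can instead use an algorithm for all perfect graphs. Grötschel, Lovász and Schrijver [10] gave one based on the ellipsoid method. Ahmadi, Kothari and Tang [2] recently gave one based on counting weighted walks, which implements multiplicative weights for a semidefinite program. The combinatorial algorithm of Chudnovsky, Lagoutte, Seymour and Spirkl [4] is polynomial for fixed $\omega$. For Berge graphs, these routes rest on the 51 pages of [8] or on [6].

**What is new.**

- Section 2 deduces Theorem 1 from Theorem 2 by an algorithm with three rules. It only lists cliques, adds or removes tokens on them, and discards vertices. It uses no decomposition, linear programming or matrix computation.
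- Section 3 proves Theorem 2 by parity arguments on induced paths. It needs no prisms, line graphs, strip systems or 2-joins.

We quote only two classical facts about an arbitrary minimal imperfect graph $G$.

**(C)** (Chvátal [7].) There is no set $X$ such that $G-X$ is disconnected and some vertex of $X$ is adjacent to all other vertices of $X$.

**(P)** (Padberg [14].) For every vertex $t$, the graph $G-t$ has a unique partition into $\omega(G)$ stable sets.

**Borrowed ideas.** Replicating vertices is due to Lovász [11]. Removing a stable set that meets all maximum cliques, and reducing to $n$ cliques by dimension, come from [10]. The potential in Lemma 5 is that of the relaxation (or perceptron) method [1, 13]. Using star cutsets against wheels follows [8].

**Conventions.** All paths are induced, and $P^*$ is the interior of a path $P$. We identify induced subgraphs with their vertex sets. Connected sets are nonempty. A vertex *sees* a set if it has a neighbor in it. Two sets are *anticomplete* if they are disjoint and no edge joins them. In a square-free graph:

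**(S)** The common neighbors of two nonadjacent vertices form a clique.

## 2. The algorithm

Let $G=(V,E)$ be a square-free Berge graph with $n\ge1$ vertices. The bound in the first lemma is due to Farber [9].

**Lemma 3.** *In time $O(n^4)$ one can list at most $n^2$ cliques of $G$, including all maximal cliques.*

*Proof.* Let $V=\{v_1,\dots,v_n\}$ and $V_i=\{v_1,\dots,v_i\}$. To *extend a clique from $i$*, scan $v_{i+1},\dots,v_n$ and add each vertex that is adjacent to the whole current clique. List the extension of $\emptyset$ from $0$. For each nonadjacent pair $v_j,v_i$ with $j<i$, also list the extension from $i$ of
$$K_{ij}=\{v_i\}\cup\bigl(N(v_i)\cap N(v_j)\cap V_{i-1}\bigr),$$
which is a clique by (S).

Let $K$ be a maximal clique. Take the least $i\ge0$ such that $K\cap V_h$ is a maximal clique of $G[V_h]$ for all $h\ge i$. Then $K$ is the extension of $K\cap V_i$ from $i$. If $i>0$, some $v_j\in V_{i-1}\setminus K$ is adjacent to all of $K\cap V_{i-1}$. Maximality of $K\cap V_i$ forces $v_i\in K$ and $v_iv_j\notin E$, and then $K\cap V_i=K_{ij}$. ∎

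Read off $k=\omega(G)$ from the list. Call a stable set *good* if it meets every $k$-clique. We find a good set as follows.

Put $T=4nk$. Maintain a set $U$, initially $V$, and tokens on the vertices of $U$, initially none. Let $w(X)$ be the number of tokens on $X$. Repeatedly apply the first applicable rule.

1. If a listed clique $K$ has $w(K)\ge T+k$, remove one token from each vertex of $K$ that has one.
2. If a $k$-clique $K$ has $w(K)\le T-k$, add one token to each vertex of $K\cap U$.
3. If $u,v\in U$ are adjacent and $w(u)\le w(v)$, remove $u$ from $U$ and discard its tokens.

When no rule applies, output $U$.

**Lemma 4.** *The set $U$ always contains a good set.*

*Proof.* Initially this follows from Theorem 2. Suppose Rule 3 is about to remove $u$, so Rules 1 and 2 do not apply.

Form a graph on the tokens, joining two tokens if they lie on equal or adjacent vertices. A hole in this graph has no two tokens on the same vertex, so it gives a hole of $G$ of the same length. Every clique has fewer than $T+k$ tokens. By Theorem 2, the tokens can be properly colored from a palette of $T+k$ colors.

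Each $k$-clique of $G$ carries more than $T-k$ tokens, so it misses fewer than $2k$ colors. Choose at most $n$ of the $k$-cliques whose incidence vectors span those of all $k$-cliques. Fewer than $2nk=T/2$ colors are missed by some chosen clique. Also $w(u)\le w(\{u,v\})/2<(T+k)/2$. Hence some color appears on every chosen clique and not on $u$.

The vertices carrying this color form a stable set $S\subseteq U\setminus\{u\}$. The equation $k|S\cap K|=|K|$ is linear in the incidence vector of $K$. It holds for the chosen cliques, and so for all $k$-cliques. Thus $S$ is good. ∎

**Lemma 5.** *The procedure stops and outputs a good set $U$. Rules 1 and 2 are applied at most $16n^2k|U|$ times.*

*Proof.* The set $U$ changes at most $n$ times. Fix a good set $S$ contained in its last value, and put
$$\Phi=\sum_{v\in S}(w(v)-T)^2+\sum_{v\notin S}w(v)^2 .$$
Initially $\Phi=|S|T^2$. Rule 3 does not increase $\Phi$, because $u\notin S$.

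Suppose Rule 1 or 2 changes the numbers of tokens on the set $K'\subseteq K$. In both cases $w(K')=w(K)$. Rule 1 changes $\Phi$ by
$$|K'|-2\bigl(w(K)-T|S\cap K'|\bigr)\le-k,$$
since $|S\cap K'|\le1$. In Rule 2 we have $|S\cap K'|=1$, so the change is
$$|K'|+2\bigl(w(K)-T\bigr)\le-k.$$
As $\Phi\ge0$, there are at most $|S|T^2/k=16n^2k|S|$ such steps. At the end $U$ is stable and contains $S$, so it is good. ∎

*Proof of Theorem 1.* Find a good set, give it a new color, delete it, and repeat. Each round lowers the clique number by one, so $\omega$ colors are used. The color classes have total size $n$, so there are $O(n^3\omega)$ rule applications in all. Each takes time $O(n^2\omega)$, by scanning the list and the edges. Building the lists takes time $O(n^4\omega)$. No vertex ever holds more than $T$ tokens, so all numbers have $O(\log n)$ bits. ∎

If the input is not promised to be Berge, one can first test this in time $O(n^9)$ [3].

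## 3. Proof of Theorem 2

Let $G$ be a counterexample with fewest vertices. It is minimal imperfect, and all its holes are even and have length at least 6. We exclude two configurations (Lemmas 11 and 12), and then find one of them on a two-colored path.

### Sectors and wheels

For a vertex $t$, let $C_t=V(G)\setminus N[t]$. This set is nonempty, since adding a universal vertex preserves perfection. By (C), applied to $N[t]$ and to $N[t]\setminus\{v\}$, the set $C_t$ is connected and every neighbor $v$ of $t$ sees it. We use this in the following form.

**(G)** Let $A$ be a nonempty set with $t\notin A$, and let $Z\subseteq C_t$ be maximal subject to being connected and anticomplete to $A$. Then some $m\in C_t\setminus(Z\cup A)$ sees both $Z$ and $A$.

Indeed $Z\ne C_t$, and any vertex of $C_t\setminus Z$ that sees $Z$ will do.

A *$t$-sector* is a path with ends in $N(t)$ and nonempty interior in $C_t$. With $t$ it forms a hole, so **every sector has even length**.

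A *$t$-run* of a path or hole $H$ in $G-t$ is a component of $H\cap N(t)$. It is *even* if it has an even number of vertices. If $H$ is a hole containing a non-neighbor of $t$ and two nonadjacent neighbors of $t$, we call $(H,t)$ a *wheel*. In a wheel, runs and sectors alternate around $H$.

**Lemma 6.** *Let $a,x,y,b$ be distinct neighbors of $t$, and let $m\in C_t$. Let $P_a,P_x,P_y,P_b$ be paths from $m$ to these vertices with interiors in $C_t$. Suppose $(P_a\cup P_x)-m$ and $(P_y\cup P_b)-m$ are disjoint and $xy$ is the only edge between them. Then $m$ is adjacent to $x$ and $y$.*

*Proof.* The paths $P_a\cup P_b$, $P_a\cup P_y$ and $P_x\cup P_b$ are sectors. So $P_x\cup P_y$ also has even length. With $xy$ it forms an odd chordless cycle, which must be a triangle. ∎

**Lemma 7.** *Let $Z\subseteq C_t$ be connected. Let $P=p_0\dots p_\ell$ be a path in $G-t$ whose ends lie in $N(t)$ and see $Z$, with $P^*$ anticomplete to $Z$. Let $\Sigma=p_i\dots p_j$ be a $t$-sector with $i$ odd. Then every neighbor of $t$ that sees $Z$ also sees $\Sigma$.*

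*Proof.* Suppose $b\in N(t)$ sees $Z$ but not $\Sigma$. Choose a counterexample with $P$ shortest, and then with $Z$ maximal. The path $P$ and a sector through $Z$ form a hole, so $\ell$ is even. Call $p_h$ *odd* or *even* according to the parity of $h$.

By (G), some $m\in C_t\setminus P$ sees $Z$ and $P^*$. Let $Z^+$ consist of $Z$, the vertex $m$, and those interiors of sectors of $P$ that $m$ sees. *Mark* the vertices of $P\cap N(t)$ that see $Z^+$. Both ends of $P$ are marked, and so is some interior vertex.

The marked vertices cut $P$ into *pieces*. Each piece is an edge, a sector with interior in $Z^+$, or a path whose nonempty interior is anticomplete to $Z^+$. A piece of the last kind has even length, for the same reason as $P$. So a piece with an odd end $x$ and an even end $y$ is an edge.

We claim that such an $x$ is adjacent to $m$. Otherwise $x$ is an end of a sector $X$ of $P$ whose interior $m$ sees. The other end $a$ of $X$ is odd, so $X\subseteq P^*$. Some $b'\in N(t)$ sees $Z$ but not $X$: take $b$ if $X=\Sigma$, and otherwise take the end of $P$ on the far side of $\Sigma$ from $X$. Join $m$ to $a$ and $x$ within $X\cup\{m\}$, and to $b'$ within $Z\cup\{m,b'\}$. Join $m$ to $y$ directly, through $Z$, or through the sector of $P$ ending at $y$. Lemma 6 now proves the claim.

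Odd vertices are pairwise nonadjacent, so by (S) at most one odd marked vertex is adjacent to $m$. The claim applies to the first and last vertex of any maximal sequence of consecutive odd marked vertices. Hence such a sequence is a single vertex, and both pieces at that vertex are edges.

It follows that the ends of $\Sigma$ are unmarked, and that $\Sigma$ lies in the interior of a piece with even ends. This piece, with $Z^+$ and $b$, is a shorter counterexample. ∎

**Lemma 8.** *Let $(H,t)$ be a wheel with an even run.*

(a) *$V(H)$ is the disjoint union of two $t$-sectors. In particular, there are exactly two runs, each of size 2.*

(b) *If $\Sigma,\Sigma'$ are these sectors, in either order, then no connected set that contains $\Sigma'^*$ and is anticomplete to $\Sigma$ contains a neighbor of $t$.*

*Proof.* Since $H$ and all sectors have even length, there is a second even run. So the sectors $\Sigma,\Sigma'$ next to the given run are distinct. Apply Lemma 7 with $Z=\Sigma'^*$ and $P=H-Z$. Here $\Sigma\subseteq P^*$ by parity, and both ends of $P$ see $\Sigma$. This proves (a).

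If a set $F$ violates (b), let $Z$ be the component of $F\cap C_t$ containing $\Sigma'^*$. Some vertex of $F\cap N(t)$ sees $Z$, contrary to Lemma 7. ∎

**Lemma 9.** *No vertex $t$ is adjacent to four consecutive vertices of a hole $H$.*

*Proof.* **Case 1: $H\not\subseteq N(t)$.** Choose such a hole with $|H\cap N(t)|$ minimum. Let $v_1\dots v_d$ be a run with $d\ge4$, and let $M$ be the rest of $H$. By Lemma 8(a), $d$ is odd.

Take a shortest path $R=r_1\dots r_k$ in $C_t$ such that $r_k$ sees $M$ and $r_1$ is adjacent to some $v_j$ with $j$ even. Then $R$ avoids $M$, and only $r_k$ sees $M$. By minimality and (S), no other $v_i$ with $i$ even sees $R$. Reversing the run if necessary, assume $j\le d-3$. Write $z,a,x,y$ for $v_{j-1},v_j,v_{j+1},v_{j+2}$.

Let $F$ be the path $v_{j+2}\dots v_d$ followed by $M$. Let $B$ be the path $v_{j-1}\dots v_1$ followed by $M$. Start at $a$, follow $R$ to its first vertex that sees $F$, step to that vertex's neighbor in $F$ nearest to $y$, and follow $F$ to $y$. This gives a path $P$ ending with $v_{j+3}y$. The same construction with $B$ and $z$, closed by the edge $za$, gives a chordless cycle $H'$.

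Let $l\ge0$ be largest such that $x$ is adjacent to all of $r_1,\dots,r_l$. By (S), these vertices have no neighbors in the run except $a$ and $x$. So both $P$ and $H'$ contain them.

The vertex $x$ sees $P\cap R$. Otherwise $P\cup\{x\}$ is a hole containing $a,x,y,v_{j+3}$ and not $z$, contrary to the choice of $H$. Consider the hole formed by $t$ and the first $t$-sector of $P$. With $x$ it is a wheel having the run $t,a,r_1,\dots,r_l$. If this run is even, the part of $P$ after the second run violates Lemma 8(b), because it contains $y$. So $l$ is odd. In particular $r_1$ is not adjacent to $z$, and $H'$ is a hole.

On $H'$, the vertex $x$ has the even run $a,r_1,\dots,r_l$, and all its neighbors lie in $R\cup\{a\}$. The vertex $t$ has a run $v_j,v_{j-1},\dots,v_i$ with $i$ odd, which is also even, and all its neighbors lie in $B\cup\{a\}$.

- If $(H',x)$ is a wheel, its sector $\Sigma$ starting at $r_1$ lies in $R$, and the other sector $\Sigma'$ has $z$ in its interior. Then $\Sigma'^*\cup\{t\}$ violates Lemma 8(b).
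- If $(H',t)$ is a wheel, its sector $\Sigma$ starting at $z$ lies in $B$, and the other sector $\Sigma'$ has $r_1$ in its interior. Then $\Sigma'^*\cup\{x\}$ violates Lemma 8(b).
- Otherwise, replacing $z\,a\,r_1$ by $z\,t\,x\,r_1$ turns $H'$ into an odd hole.

**Case 2: $H\subseteq N(t)$.** Let $Z$ be any minimal connected subset of $C_t$ that is seen by two nonadjacent vertices of $H$. It is a path with distinct ends $z,z'$. By Case 1, every edge of $H$ has an end that sees $Z$, since otherwise an arc of $H$ with at least four vertices closes to a hole through $Z$.

The vertices of $H$ that see $Z-z$ form a clique, and so do those that see $Z-z'$. A clique of $H$ meets at most three of its edges. Hence $H=v_1\dots v_6$, and these cliques are opposite edges. They are the neighborhoods of $z'$ and $z$ in $H$.

Fix one such $Z$, with edges $v_2v_3$ and $v_5v_6$ say. Enlarge it to a maximal connected set $Z'\subseteq C_t$ anticomplete to $\{v_1,v_4\}$. By (G) and symmetry, some $m\in C_t$ sees $Z'$ and is adjacent to $v_1$. Take a shortest path in $Z'\cup\{m\}$ from $m$ to a neighbor of $v_3$ or $v_5$. By the above, it contains two vertices whose neighborhoods in $H$ are opposite edges. As $v_4$ does not see the path, these edges are $v_2v_3$ and $v_5v_6$. So the path is not shortest. ∎

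### Gems

A *gem* $(t;a,x,y,b)$ is a path $axyb$ in $N(t)$. A *bypass* of this gem is a $t$-sector from $a$ to $b$ whose interior $y$ does not see. We need two observations.

**(1)** If $uvw$ is a path in $N(t)$, then $v$ is not adjacent to the second vertex of any $t$-sector from $u$ to $w$.

This is immediate from Lemma 9.

**(2)** In a gem $(t;a,x,y,b)$, the vertex $x$ is adjacent to the second vertex of every bypass $Q$.

Indeed, $x$ sees $Q^*$, since $Q\cup\{x,y\}$ is not an odd hole. If (2) fails, then $(Q\cup\{t\},x)$ is a wheel with the run $\{t,a\}$. Its sector $\Sigma'$ starting at $t$ has $b$ in its interior, and $\Sigma'^*\cup\{y\}$ violates Lemma 8(b).

**Lemma 10.** *Suppose the gem $(t;a,x,y,b)$ has a bypass. Then:*

(a) *$y$ and $b$ have no common neighbor in $C_t$;*

(b) *for some bypass $aa'\dots b$, the vertices $a$ and $a'$ have a common neighbor in $C_x$.*

*Proof.* Let $e$ be any neighbor of $y$ in $C_t$. Choose a bypass $Q=aa'\dots b$ and a path $R=r_1\dots r_k$ in $C_t$ such that $r_1$ sees $Q^*$ and $r_k=e$, with $k$ minimum. Then $R$ meets no bypass, and only $r_1$ sees $Q^*$.

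Let $r_h$ be the first neighbor of $y$ on $R$, and let $R_0=\{r_1,\dots,r_{h-1}\}$. By (S), $a$ is not adjacent to $r_h$. By (1) and (2), no $t$-sector from $a$ to $y$ has second vertex $a'$. Hence $a$ sees $R_0$. Since no bypass meets $R$, it follows that $b$ does not see $R_0$ and that $a'$ is the only neighbor of $r_1$ in $Q^*$.

Suppose $b$ sees $R$, and let $r_j$ be its first neighbor, so $j\ge h$. There is a $t$-sector from $b$ to $x$ with interior in $\{r_j,\dots,r_1,a'\}$. By (1), $y$ is not adjacent to $r_j$, so $j>h$. The hole $H=(Q-a)\cup\{r_1,\dots,r_j\}$ forms with $y$ a wheel having the run $\{b\}$. By Lemma 8(a), this wheel has no even run.

Now take the $t$-sector $Q'=a\,r_i\dots r_j\,b$, where $r_i$ is the last neighbor of $a$ before $r_j$. It is not a bypass, so $(Q'\cup\{t\},y)$ is a wheel with the run $\{t,b\}$. Its other run has size 2 and avoids $r_i$ and $r_j$, which are not adjacent to $y$. This is an even run of $(H,y)$, a contradiction. So $b$ does not see $R$. As $e$ was arbitrary, (a) follows.

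Let $r_g$ be the last neighbor of $a$ in $R_0$. The sectors $Q$ and $a\,r_g\dots r_h\,y$, with the edge $yb$, form an odd cycle. Its only possible chord is $a'r_1$, so $g=1$. By (1), $x$ is not adjacent to $r_1$. This proves (b). ∎

**Lemma 11.** *$G$ has no gem.*

*Proof.* Suppose $(t;a,x,y,b)$ is a gem. We first show that some gem has a bypass. Let $Q=q_0\dots q_\ell$ be a $t$-sector from $a$ to $b$. We may assume that both $x$ and $y$ see $Q^*$, since otherwise $Q$ gives a bypass of this gem or of its reverse.

By (1), neither $xq_1$ nor $yq_{\ell-1}$ is an edge. Apply Lemma 8(a) to the hole $Q\cup\{t\}$. The neighbors of $x$ in $Q^*$ are $q_i,q_{i+1}$, and those of $y$ are $q_{j-1},q_j$, where $i$ and $j$ are even. If $j<i$, then $y\,q_j\dots q_i\,x$ is an odd hole. If $j>i+2$, then $x\,q_{i+1}\dots q_{j-1}\,y$ is an odd hole. If $j=i+2$, the sector $y\,q_{i+1}\dots q_0$ contradicts (1). So $i=j$, and $q_i\dots q_0$ is a bypass of the gem $(x;q_i,y,t,a)$.

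We may thus assume that $(t;a,x,y,b)$ has a bypass $Q=aa'\dots b$, chosen as in Lemma 10(b). By (2), $(x;y,t,a,a')$ is also a gem. By Lemma 10(a), this second gem has no bypass.

Let $Z\subseteq C_x$ be a maximal connected set containing $b$ and anticomplete to $\{a\}$. Both $y$ and $t$ see $Z$. The vertex $a'$ does not, because the second gem has no bypass. By (G), some $m\in C_x$ sees $Z$ and is adjacent to $a$. By (1), applied to the path $aty$ in $N(x)$, the vertex $m$ is not adjacent to $t$. Let $L$ be the subpath of $Q-a$ from $a'$ to the first vertex $u$ that sees $Z\cup\{m\}$.

Suppose $x$ does not see $L-a'$. Then $u$ does not see $Z$; when $u\ne a'$ this follows from the maximality of $Z$. So $u$ is adjacent to $m$. Join $m$ to $a'$ through $L$, to $a$ directly, and to $t$ and $y$ through $Z$. Lemma 6, applied to the neighbors $a',a,t,y$ of $x$, makes $m$ adjacent to $t$. This is a contradiction.

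So $x$ sees $L-a'$. Close $a$ and $L$ to a hole by a path from $u$ to $m$ with interior in $Z$. With $x$ this hole is a wheel. It has the run $\{a,a'\}$, because Lemma 9, applied to $Q\cup\{t\}$, shows that $x$ is not adjacent to the third vertex of $Q$. By Lemma 8(a), its sector $\Sigma$ starting at $a'$ lies in $L-u$. If $\Sigma'$ is the other sector, then $\Sigma'^*\cup Z\cup\{y\}$ violates Lemma 8(b). ∎

### The end of the proof

**Lemma 12.** *No path consists of two $t$-sectors $X=a\dots x$ and $Y=y\dots b$ joined by an edge $xy$.*

*Proof.* Suppose there is such a path. Let $Z\subseteq C_x$ be a maximal connected set containing $Y-y$ and anticomplete to $X-x$. By (G), some $m\in C_x$ sees both $Z$ and $X-x$. Join $m$ to $x$ within $X\cup\{m\}$, and to $y$ within $Z\cup\{m,y\}$. With the edge $xy$, these paths form a hole $H$.

Suppose $x$ and $y$ are the only neighbors of $t$ on $H$. Also join $m$ to $a$ within $X\cup\{m\}$, and to a nearest neighbor of $t$ within $Z\cup\{m\}$. Lemma 6 makes $m$ adjacent to $x$, a contradiction. So $(H,t)$ is a wheel.

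Suppose $\{x,y\}$ is a run. By Lemma 8(a), $H$ consists of sectors $\Sigma_x$ and $\Sigma_y$ starting at $x$ and $y$, and one of them avoids $m$. If $\Sigma_x$ does, then $\Sigma_y^*\cup Z$, which contains $b$, violates Lemma 8(b). If $\Sigma_y$ does, then $\Sigma_x^*\cup(X-x)$, which contains $a$, violates it.

So $\{x,y\}$ is not a run. The other neighbor of $x$ on $H$ lies in $X^*$, so the other neighbor $y'$ of $y$ on $H$ is adjacent to $t$. By symmetry, $t$ and $x$ have a common neighbor $x'$ that is distinct from and nonadjacent to $y$. As $G$ has no square, $(t;x',x,y,y')$ is a gem, contrary to Lemma 11. ∎

**Lemma 13.** *Let $J$ be a graph with no square and no four-vertex path, properly colored so that more than $\omega(J)$ colors appear. Then $J$ has two vertices of different colors, neither of which has a neighbor of the other's color.*

*Proof.* We use induction on $|J|$. If $J$ is connected, a vertex $v$ of maximum degree is adjacent to all others (Wolk [15]). Otherwise there is a path $vuw$ and, by comparing degrees, a neighbor $s$ of $v$ outside $N[u]$. Then $s,v,u,w$ induce a path or a square. So we may delete $v$ and apply induction.

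Let $J$ be disconnected. If some component contains all the colors, apply induction to it. Otherwise take a component $A$ with the most colors, and a component $B$ with a color missing from $A$. Then $A$ has a color missing from $B$. Take vertices of these two colors in $B$ and $A$. ∎

*Proof of Theorem 2.* Fix a vertex $t$ and color $G-t$ with $\omega(G)$ colors. Every color appears on $N(t)$, since the coloring does not extend to $G$. Also $N(t)$ has no clique of size $\omega(G)$. By Lemmas 11 and 13, there are $a,b\in N(t)$ of different colors, neither of which has a neighbor in $N(t)$ of the other's color.

These two color classes induce a connected graph. Otherwise, swapping the two colors on one component would contradict (P). So $a$ and $b$ are joined by a two-colored path $P$, which has odd length.

Since sectors have even length, $P$ has an even $t$-run. By Lemma 11, this run has exactly two vertices. By the choice of $a$ and $b$, it contains neither of them, so it has a sector on each side. This contradicts Lemma 12. ∎
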